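\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\mat}[1]{\mathrm{M}_{#1}(\C)}
\newcommand{\allh}{\mathbb{H}^d}
\newcommand{\px}{\C\langle\boldsymbol{x}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for stable pencils]{A short proof of the structure theorem for stable pencils and noncommutative polynomials}
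\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear matrix pencil is {\it stable} if it has full rank whenever its variables are replaced by matrices with positive definite imaginary parts. Vol\v{c}i\v{c} proved that stable pencils are those that reduce to a block triangular form with {\it purely stable} diagonal blocks, and that a $\de\times\ve$ pencil need only be tested on matrices of size $\min\{\de,\ve\}$. This note derives the full theorem by separating the origin from a convex set of $\de\times\ve$ matrices. Determinantal representations of stable noncommutative polynomials then follow by taking Schur complements. No sums of squares, GNS construction or realization theory are used.
\end{abstract}

\maketitle

\section{Introduction}

A complex polynomial in $d$ commuting variables is {\it stable} if it has no zeros in the product of $d$ open upper half-planes. The survey \cite{Wag} describes the role of such polynomials in combinatorics, matrix theory and statistical mechanics. The standard examples are the nonzero polynomials
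$$\det(H+P_1x_1+\cdots+P_dx_d)$$
with $H$ hermitian and $P_j$ positive semidefinite. Up to sign, these exhaust the real stable polynomials in two variables \cite{HV,BB}, but not in general \cite{Bra}. Vol\v{c}i\v{c} \cite{Vol} showed that the obstruction disappears for polynomials in matrix variables, and deduced this from a structure theorem for linear matrix pencils. Related certificates of nonsingularity are known on free spectrahedra \cite{HKMV}, on noncommutative balls \cite{BGH,SS}, and on tuples of unitaries \cite{GHW}. The purpose of this note is to prove the structure theorem and the determinantal representation of \cite{Vol} using only linear algebra and a separating hyperplane.

\subsection*{Main results}

Let $\allh$ consist of the $d$-tuples of square matrices, of any common size, with positive definite imaginary parts. A pencil, or a square matrix of noncommutative polynomials, is {\it stable} if all its values on $\allh$ have full rank. A pencil is {\it purely stable} if it has the form
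\begin{equation}\label{e:pure}
H+iP_0+P_1x_1+\cdots+P_dx_d,\qquad H=H^*,\quad P_0,\dots,P_d\succeq0,
\end{equation}
and the common kernel of $H,P_0,\dots,P_d$ is zero.

\begin{thmA}[Vol\v{c}i\v{c}]\label{t:a}
A $\de\times\de$ pencil $L$ is stable precisely when $DLE$ is block lower triangular with purely stable diagonal blocks for some $D,E\in\GL_\de(\C)$.
\end{thmA}

We prove this as Theorem \ref{t:main}, in the full generality of \cite[Theorem 2.10]{Vol}: the pencil may be rectangular, and the size of the test matrices is bounded.

The difficulty lies in finding one matrix $D$ such that $DL$ is nonzero and of the form \eqref{e:pure}. In \cite[Lemma 2.9]{Vol} one supposes that there is no such $D$, and works with a cone built from sums of squares in the space of quadratic matrix polynomials in $x_j,x_j^*$. The cone is shown to be closed, and Klee's theorem gives a functional that is strictly positive on it. A truncated Gelfand--Naimark--Segal (GNS) construction turns the functional into operators, and a $*$-version of the Skolem--Noether theorem extracts from them a point of $\allh$ where $L$ loses rank.

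We separate on the other side of the duality, where these steps are not needed. If a vector is written as a matrix $S$, then the substitution $Z_0=SS^*$, $Z_j=SX_j^\tp S^*$ turns its membership in $\ker L(X)$ into a linear equation in the $Z_j$. Stability therefore keeps the origin out of a convex set of constant matrices, and the separating functional is the required $D$ itself (Lemma \ref{l:key}).

\begin{thmA}[Vol\v{c}i\v{c}]\label{t:b}
A noncommutative polynomial $f$ is stable precisely when some purely stable pencil $L$ satisfies $\det f(X)=\det L(X)$ at every matrix tuple $X$.
\end{thmA}

The original proof uses minimal realizations, the description of their domains, and the irreducibility theorem \cite[Theorem 4.3]{HKV} to arrive at a pencil with a single diagonal block. A determinant ignores off-diagonal blocks of a triangular matrix, so any linearization of $f$ will do. This gives Theorem \ref{t:det}, which covers square matrices of polynomials as well. The further results of \cite{Vol} on rational functions and hermitian polynomials are not revisited here.

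\subsection*{Earlier work}

The easy implication (Proposition \ref{p:pure}) and the induction along a common kernel are taken from \cite{Vol}, and are proved again for completeness. The induction resembles facial reduction in conic programming \cite{BW}. The argument closest to our proof of Lemma \ref{l:key} is due to Groenewald, ter Horst and Woerdeman \cite[Section 2]{GHW}. They obtain a positive semidefinite matrix by separation and factor it to produce unitaries at which a pencil is singular. Separation and factorization are also combined in Rantzer's proof of the Kalman--Yakubovich--Popov lemma \cite{Ran}, and convexifying substitutions like ours are familiar from control theory \cite{BEFB} and matrix convexity \cite{EW}. Lemma \ref{l:lin} is Higman's linearization \cite{Hig}, which Sampat and Tornes \cite{ST} apply to polynomials that are stable on operator balls.

\section{Stable pencils}

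This section contains the proof of the structure theorem. After fixing notation we check that purely stable pencils are stable, and then turn to the converse.

\subsection{Notation}\label{ss:not}

For $Z\in\mat{n}$ write $\real Z=\frac12(Z+Z^*)$ and $\imag Z=\frac1{2i}(Z-Z^*)$. Put
$$\allh_n=\{X\in\mat{n}^d\colon \imag X_j\succ0\text{ for all }j\},\qquad \allh=\bigcup_{n\ge1}\allh_n.$$
Since $\imag(Z^\tp)=(\imag Z)^\tp$, each $\allh_n$ is invariant under $X\mapsto X^\tp=(X_1^\tp,\dots,X_d^\tp)$.

\subsubsection{Linear matrix pencils}

Let $\px$ be the free algebra on $x_1,\dots,x_d$. A {\bf pencil} of size $\de\times\ve$ is a matrix $L=A_0+\sum_{j>0}A_jx_j$ over $\px$ with $A_0,\dots,A_d\in\C^{\de\times\ve}$. Its value at $X\in\mat{n}^d$ is
$$L(X)=A_0\otimes I_n+\sum_{j>0}A_j\otimes X_j.$$
Thus $L^\tp(X^\tp)=L(X)^\tp$, and $(DLE)(X)=(D\otimes I)L(X)(E\otimes I)$ for constant matrices $D,E$. Also, $L(X\oplus Y)$ equals $L(X)\oplus L(Y)$ up to permutations of rows and columns. If $u\otimes w$ is identified with $uw^\tp$, then $L(X)$ becomes the linear map
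\begin{equation}\label{e:act}
\C^{\ve\times n}\to\C^{\de\times n},\qquad S\mapsto A_0S+\sum_{j>0}A_jSX_j^\tp.
\end{equation}

\subsubsection{Separation}\label{sss:sep}

Beyond linear algebra, we use only the proper separation of a point from a convex set \cite[Theorems 11.1 and 11.3]{Roc}:

\begin{quote}\it
If $\cC$ is a nonempty convex subset of a finite-dimensional real vector space and $0\notin\cC$, then some linear functional is nonnegative on $\cC$ and not identically zero on $\cC$.
\end{quote}

\noindent The set $\cC$ is not required to be open or closed.

\subsection{Purely stable and S-stable pencils}

We first treat the building blocks.

\begin{prop}\label{p:pure}
If $L$ is purely stable and $X\in\allh$, then $L(X)$ is invertible.
\end{prop}

\begin{proof}
Write $L$ as in \eqref{e:pure} and let $L(X)v=0$. Then
$$0=\imag\big(v^*L(X)v\big)=v^*(P_0\otimes I)v+\sum_{j>0}v^*(P_j\otimes\imag X_j)v.$$
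The matrices on the right are positive semidefinite, so each annihilates $v$. As the $\imag X_j$ are invertible, $(P_j\otimes I)v=0$ for all $j\ge0$. Hence $(H\otimes I)v=L(X)v=0$ too. The common kernel of $H,P_0,\dots,P_d$ is zero, so $v=0$.
\end{proof}

\begin{defn}[{\cite{Vol}}]
A $\de\times\ve$ pencil $L$ with $\de\ge\ve$ is {\bf S-stable} if there are $D\in\C^{\ve\times\de}$, $E\in\C^{\ve\times\ve}$ and purely stable pencils $L_1,\dots,L_\ell$ with
\begin{equation}\label{e:tri}
DLE=\begin{pmatrix}L_1&&\\ \star&\ddots&\\ \star&\star&L_\ell\end{pmatrix}.
\end{equation}
For $\de<\ve$ the condition is imposed on $L^\tp$ instead.
\end{defn}

\subsection{Main theorem}

The following lemma replaces the GNS construction.

\begin{lem}\label{l:key}
Let $L=A_0+\sum_{j>0}A_jx_j$ be a $\de\times\ve$ pencil such that $L(X)$ is injective for all $X\in\allh_\ve$. Then $DL$ is nonzero and of the form \eqref{e:pure} for some $D\in\C^{\ve\times\de}$.
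\end{lem}

\begin{proof}
Consider the nonempty convex set
$$\cC=\Big\{\sum_{j=0}^dA_jZ_j\colon\ Z_0,\dots,Z_d\in\mat{\ve},\ \ Z_0\succ0,\ \ \imag Z_j\succ0\text{ for }j>0\Big\}\subseteq\C^{\de\times\ve}.$$
Given such $Z_0,\dots,Z_d$, let $S=Z_0^{1/2}$ and $X_j=(S^{-1}Z_jS^{-1})^\tp$ for $j>0$. Then $X\in\allh_\ve$ and
$$\sum_{j=0}^dA_jZ_j=\Big(A_0S+\sum_{j>0}A_jSX_j^\tp\Big)S.$$
This matrix is nonzero, because the map \eqref{e:act} is injective and $S$ is invertible. Thus $0\notin\cC$.

Every $\R$-linear functional on $\C^{\de\times\ve}$ has the form $W\mapsto\imag\tr(DW)$ with $D\in\C^{\ve\times\de}$. By Subsection \ref{sss:sep} we can choose $D$ so that this functional is nonnegative and not identically zero on $\cC$. The second property gives $DL\neq0$. The first gives, by continuity,
$$\sum_{j=0}^d\imag\tr(DA_jZ_j)\ge0\qquad\text{whenever } Z_0\succeq0\text{ and }\imag Z_j\succeq0\text{ for }j>0.$$
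Let $v\in\C^\ve$ and set all but one of the $Z_j$ to zero. The choice $Z_0=vv^*$ yields $\imag(v^*DA_0v)\ge0$. For $j>0$, the choices $Z_j=\pm vv^*$ show that $v^*DA_jv$ is real, and $Z_j=ivv^*$ shows that it is nonnegative. Hence $\imag(DA_0)\succeq0$ and $DA_j\succeq0$ for $j>0$, which is \eqref{e:pure} with $H=\real(DA_0)$.
\end{proof}

\begin{thm}\label{t:main}
For a $\de\times\ve$ pencil $L$, these conditions are equivalent:
\begin{enumerate}
\item $L$ is stable;
\item $L$ is S-stable;
\item $L$ has full rank at every point of $\allh_{\min\{\de,\ve\}}$.
\end{enumerate}
\end{thm}

\begin{proof}
After transposing we may assume $\de\ge\ve$, so that full rank means injectivity. The implication $(1)\Rightarrow(3)$ is immediate.

$(2)\Rightarrow(1)$. Let $X\in\allh$. By \eqref{e:tri} and Proposition \ref{p:pure}, the matrix $(D\otimes I)L(X)(E\otimes I)$ is invertible. Hence $D$, $E$ and $L(X)$ have full rank.

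$(3)\Rightarrow(2)$. We use induction on $\ve$. Lemma \ref{l:key} provides $D$ such that $DL$ is a nonzero pencil \eqref{e:pure}. The common kernel $\cK$ of $H,P_0,\dots,P_d$ then has dimension $k<\ve$. If $k=0$, then $DL$ is purely stable and we are done. This covers the case $\ve=1$.

Let $k>0$, and let the columns of $U$ and $V$ be orthonormal bases of $\cK^\perp$ and $\cK$, respectively. The hermitian matrices $H,P_0,\dots,P_d$ vanish on $\cK$, so they preserve $\cK^\perp$, where their common kernel is zero. Therefore $DLV=0$ and $U^*DLU$ is purely stable.

The $\de\times k$ pencil $LV$ again satisfies (3). Indeed, let $X\in\allh_k$. Then $L$ is injective at $(X_j\oplus iI_{\ve-k})_j\in\allh_\ve$, hence at $X$, and so $L(X)(V\otimes I)$ is injective. By induction there are $D'\in\C^{k\times\de}$ and $E'\in\C^{k\times k}$ such that $D'LVE'$ has the form \eqref{e:tri}. Then so does
\[
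\begin{pmatrix}U^*D\\ D'\end{pmatrix}L\begin{pmatrix}U&VE'\end{pmatrix}
=\begin{pmatrix}U^*DLU&0\\ D'LU&D'LVE'\end{pmatrix}.\qedhere
\]
\end{proof}

As seen in the proof of $(2)\Rightarrow(1)$, the matrices $D$ and $E$ in \eqref{e:tri} have full rank. For $\de=\ve$ they are invertible, and Theorem \ref{t:a} follows.

\section{Stability of noncommutative polynomials}

It remains to pass from pencils to polynomials. We replace a polynomial by a pencil with the same determinant, and keep the diagonal blocks of its triangular form. Matrices over $\px$ are evaluated entrywise, which for pencils agrees with Subsection \ref{ss:not}.

\begin{lem}[Higman]\label{l:lin}
For every square matrix $f$ over $\px$ there is a square pencil $M$ with $\det f(X)=\det M(X)$ for all $n$ and all $X\in\mat{n}^d$.
\end{lem}

\begin{proof}
Let $\nu(f)$ be the sum of $\deg u-1$ over the nonconstant terms $u$ of all entries of $f$. If $\nu(f)=0$, then $f$ is a pencil. Otherwise some entry, say in position $(p,q)$, has a term $\alpha x_jw$ with $\alpha\ne0$ and $w$ a nonempty word. With $e_p,e_q$ denoting standard basis vectors, put
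$$g=\begin{pmatrix}f-\alpha x_jw\,e_pe_q^\tp&\alpha x_j\,e_p\\ -w\,e_q^\tp&1\end{pmatrix}.$$
The Schur complement of the lower right identity block in $g(X)$ is $f(X)$, so $\det g(X)=\det f(X)$. Since $\nu(g)=\nu(f)-1$, the claim follows by induction.
\end{proof}

Theorem \ref{t:b} is the $1\times1$ case of the next statement.

\begin{thm}\label{t:det}
A square matrix $f$ over $\px$ is stable precisely when some purely stable pencil $L$ satisfies $\det f(X)=\det L(X)$ for all $n$ and all $X\in\mat{n}^d$.
\end{thm}

\begin{proof}
If such an $L$ exists, then $f$ is stable by Proposition \ref{p:pure}. Conversely, let $f$ be stable. Then the pencil $M$ from Lemma \ref{l:lin} is stable. By Theorem \ref{t:a} there are invertible $D,E$ such that $DME$ is block triangular with purely stable diagonal blocks $L_1,\dots,L_\ell$. Let $\gamma$ be a square root of $\det(DE)^{-1}$ with $\imag\gamma\ge0$. Since $\gamma\ne0$, the constant pencil $\gamma I_2$ is purely stable, and hence so is
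$$L=\gamma I_2\oplus L_1\oplus\cdots\oplus L_\ell.$$
For $X\in\mat{n}^d$ we obtain
\[
\det L(X)=\gamma^{2n}\det\big((DME)(X)\big)=\gamma^{2n}\det(DE)^n\det M(X)=\det f(X).\qedhere
\]
\end{proof}

\end{document}
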